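\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{The asymptotic shape of generic solutions to nonautonomous competitive parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salda\~na and Weth proved that bounded solutions of nonautonomous competition-diffusion systems in a ball or an annulus, with Neumann boundary conditions, become foliated Schwarz symmetric if the initial data satisfy a reflection inequality. We remove this assumption for an open and dense set of initial data. The result holds for arbitrary time dependence and for nonlinearities of class $C^{1,1}$, so it covers their Lotka--Volterra system with no additional hypothesis. Foliated Schwarz symmetry cannot be improved to radial symmetry here, even on a residual set. For Lipschitz nonlinearities we determine how large the exceptional set can be on ordered segments of initial data.
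\end{abstract}

\section{Introduction}

This paper is concerned with the shape, for large times, of two competing populations in a radial habitat. The model case is the Lotka--Volterra system
\begin{equation}\label{LV}
\begin{aligned}
(u_i)_t-\mu_i\Delta u_i&=a_i(t)u_i-b_i(t)u_i^2-\alpha_i(t)u_1u_2&&\text{in }B\times(0,\infty),\\
\partial_\nu u_i&=0&&\text{on }\partial B\times(0,\infty),\\
u_i(\cdot,0)&=u_{0,i}&&\text{in }B,\quad i=1,2.
\end{aligned}
\end{equation}
The domain $B\subset\R^N$, $N\ge2$, is always a ball or an annulus centered at $0$. The $\mu_i$ are positive constants, and
\begin{equation}\label{coef}
a_i,b_i,\alpha_i\in L^\infty((0,\infty)),\qquad a_i,b_i\ge0,\qquad\inf\alpha_i>0 .
\end{equation}
Initial data are taken from the complete metric space
\[
X:=\{u_0\in C(\overline B)^2: u_{0,1}\ge0,\ u_{0,2}\ge0\}.
\]
A solution is called \emph{bounded} if it is defined and bounded on $\overline B\times[0,\infty)$. Its omega limit set $\omega(u)$ consists of the uniform limits of $u(\cdot,t_n)$ along sequences $t_n\to\infty$.

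For $e\in\Sn$ let $B(e):=\{x\in B:x\cdot e>0\}$ and $\sigma_e(x):=x-2(x\cdot e)e$. A function on $B$ is \emph{foliated Schwarz symmetric} with respect to $p\in\Sn$ if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in that angle. We are interested in the following property of a bounded solution.
\begin{itemize}
\item[(FS)] There is $p\in\Sn$ such that, for all $(z_1,z_2)\in\omega(u)$, the functions $z_1$ and $z_2$ are foliated Schwarz symmetric with respect to $p$ and $-p$, respectively.
\end{itemize}
Salda\~na and Weth \cite[Theorem 1.1]{SW} established (FS) for bounded classical solutions of \eqref{LV} whose initial data satisfy the following condition.
\begin{itemize}
\item[(h0)] For some $e\in\Sn$ we have $u_{0,1}\ge u_{0,1}\circ\sigma_e$ and $u_{0,2}\le u_{0,2}\circ\sigma_e$ in $B(e)$, and neither inequality is an identity.
\end{itemize}
This is a real restriction. For instance, it fails in a whole neighborhood of every even datum that has no hyperplane of symmetry. It cannot simply be deleted, since there are equilibria which violate (FS), see \cite[Theorem 7.1]{SW}. We show that the data of all such counterexamples form a nowhere dense set.

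\begin{theo}\label{thm:LV}
Assume \eqref{coef}. There is an open and dense set $\cG\subset X$, containing all data which satisfy {\rm(h0)}, such that every bounded classical solution of \eqref{LV} with $u_0\in\cG$ has property {\rm(FS)}.
\end{theo}

This is a special case of a result on the system
\begin{equation}\label{sys}
\begin{aligned}
(u_i)_t-\mu_i(|x|,t)\Delta u_i&=f_i(t,|x|,u_i)-\alpha_i(|x|,t)u_1u_2&&\text{in }B\times(0,\infty),\\
\partial_\nu u_i&=0&&\text{on }\partial B\times(0,\infty),
\end{aligned}
\end{equation}
with $u(\cdot,0)=u_0\in X$. Let $I_B:=\{|x|:x\in\overline B\}$. All given functions are measurable, and we consider the following hypotheses for $i=1,2$. The first three are those of \cite{SW}.
\begin{itemize}
\item[(h1)] $f_i(t,r,\cdot)$ is Lipschitz on compact subsets of $[0,\infty)$, uniformly in $t>0$ and $r\in I_B$, and $f_i(t,r,0)=0$.
\item[(h2)] $\mu_i$ has finite norm in $C^{2,1}(I_B\times(0,\infty))$, and $\inf\mu_i>0$.
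\item[(h3)] $\alpha_i$ is bounded, and $\inf\alpha_i>0$.
\item[(h4)] $\partial_vf_i(t,r,v)$ exists and is Lipschitz in $v$ on compact subsets of $[0,\infty)$, uniformly in $t$ and $r$.
\end{itemize}
The main theorem of \cite{SW}, Theorem 1.3 there, states that (h0)--(h3) imply (FS) for bounded classical solutions of \eqref{sys}. Our main result says that a generic bounded solution produces the reflection inequality by itself.

\begin{theo}\label{thm:main}
Assume {\rm(h1)--(h4)}. There is an open and dense set $\cG\subset X$, containing all data which satisfy {\rm(h0)}, with the following property. If $u$ is a bounded classical solution of \eqref{sys} with $u_0\in\cG$, then $u(\cdot,t)$ satisfies {\rm(h0)}, with a fixed direction $e$, for all large $t$, and $u$ has property {\rm(FS)}.
\end{theo}

We assume no recurrence in time, no dissipativity and no persistence of the species.

Without (h4) we can still bound the exceptional set in the sense of measure. An \emph{ordered segment} is a family $u_0+s(\psi_1,-\psi_2)\in X$, $s\in[0,1]$, where $\psi_1,\psi_2$ are continuous and positive on $\overline B$. We denote the corresponding solutions by $u^s$. A \emph{gauge} is a continuous nondecreasing function $h$ on $[0,\infty)$ such that $h(0)=0$ and $h(r)/r$ is positive and nonincreasing, and $\cH^h$ is the associated Hausdorff measure. Finally, we put
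\[
\cA(z):=\max\{|z_i(x)-z_i(y)|: x,y\in\overline B,\ |x|=|y|,\ i=1,2\},
\]
and we use the same notation for scalar functions.

\begin{theo}\label{thm:measure}
Assume {\rm(h1)--(h3)}, and let $h$ be a gauge with $\int_0^1h(r)\frac{dr}r<\infty$. On every ordered segment, the set of all $s$ such that $u^s$ is bounded and $\cA(u^s(\cdot,t))\not\to0$ is $\cH^h$-null. In particular, the set of all $s$ such that $u^s$ is bounded and violates {\rm(FS)} has Hausdorff dimension zero.
\end{theo}

One might now expect that generic solutions are asymptotically radial in the topological sense as well. This is false, so Theorem \ref{thm:main} cannot be obtained in this way. In fact both theorems are optimal in the following sense.

\begin{theo}\label{thm:sharp}
{\rm(i)} For every $B$ there are smooth coefficients satisfying \eqref{coef} such that all solutions of \eqref{LV} are bounded and, for a residual set of $u_0\in X$, the set $\omega(u)$ contains a nonradial element.

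{\rm(ii)} Let $B$ be the unit ball, and let $h$ be a gauge with $\int_0^1h(r)\frac{dr}r=\infty$. There are a system \eqref{sys} satisfying {\rm(h1)--(h3)} and an ordered segment such that all $u^s$ are bounded classical solutions, and {\rm(FS)} fails for a set of $s$ of infinite $\cH^h$-measure.
\end{theo}

Let us compare these statements with earlier work. Asymptotic foliated Schwarz symmetry was proved for scalar Dirichlet problems in \cite{SW0}, for competitive Dirichlet systems in \cite{S}, and in unbounded domains in \cite{FSW}. All of these papers assume an initial reflection inequality. Symmetry without such an assumption is known from the theory of strongly monotone systems with a group action. For autonomous and time-periodic problems, typical orbits approach stable, and therefore symmetric, states; see Mierczy\'nski and Pol\'a\v cik \cite{MP}, Tak\'a\v c \cite{T}, and Wang, Yao and Zhang \cite{WYZ}. Under recurrent time dependence there are symmetry results which rest on stability assumptions, see \cite{W,CGW}. By Theorem \ref{thm:sharp}(i), generic radial symmetry does not survive under general time dependence, and Theorem \ref{thm:main} identifies the symmetry which does. We are not aware of an earlier result on the generic appearance of a reflection inequality. An analogue for autonomous systems is the generic eventual monotonicity in time studied in \cite{P89,M}.

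The proof of Theorem \ref{thm:main} has three steps. In a given open set of data we first find a solution which approaches radial functions exponentially fast and whose sensitivity to perturbations grows only polynomially. Here we compare angular derivatives with a positive solution of the linearized system. This is an exponential separation argument in the spirit of \cite{HPS,P11}, but our version needs no lower bound on the coupling. As in \cite{SW}, the components are normalized because they may tend to zero. Next we show that, if this solution never satisfies (h0), then at a large time $T$ it misses (h0) only by an exponentially small amount in some direction. Finally, a quantitative form of backward uniqueness gives a small perturbation of the initial datum which makes up for this amount. The passage from (h0) to (FS) is the theorem of \cite{SW}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:linear} contains the linear estimates. Theorem \ref{thm:measure} is proved in Section \ref{sec:segments} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:other} deals with cooperative systems. The examples of Theorem \ref{thm:sharp} are constructed in the appendix.

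\section{Preliminaries}\label{sec:prelim}

All equations carry Neumann conditions on $\partial B$. Unless they are called classical, solutions are strong ones: they are continuous up to the initial time and locally of class $W^{2,1}_q$ afterwards, up to $\partial B$, for all $q<\infty$. We use the standard existence, $L^q$ and Schauder theory \cite{L}. We write $w(t)=w(\cdot,t)$, and inequalities between vectors are meant componentwise. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp b$ means $b/C\le a\le Cb$. By (h2), the functions $\mu_i(|x|,t)$ are Lipschitz in $(x,t)$.

We shall consider linear systems
\begin{equation}\label{lin}
(w_i)_t-\mu_i\Delta w_i=\sum_{j=1}^nc_{ij}(x,t)w_j,\qquad |c_{ij}|\le M,\qquad i=1,\dots,n,
\end{equation}
with evolution operator $S_c(t,\tau)$. The matrix $c$ is \emph{cooperative} if $c_{ij}\ge0$ for $i\ne j$. In this case the comparison principle holds in $B$. It also holds in halves and quarters of $B$ for functions vanishing on the flat part of the boundary. To see this, test with the negative part of $w_i$ divided by $\mu_i$.

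Fix $q>2(N+2)$. Solutions of \eqref{lin} satisfy
\begin{equation}\label{smooth}
\|w(t)\|_{C^{1,1/2}(\overline B)}\le C\eps^{-q}\|w\|_{L^1(B\times(t-\eps,t))}\qquad\text{for }0<\eps\le1 .
\end{equation}
Indeed, let $\chi$ be a cutoff in time which vanishes before $t-\eps/2$, with $\chi(t)=1$ and $|\chi'|\le C/\eps$. Let $K$ be the norm of $\chi^qw$ in $W^{2,1}_q(B\times(t-1,t))$. The $L^q$ estimate and the Sobolev embedding give $K\le C\eps^{-1}\|\chi^{q-1}w\|_q\le C\eps^{-1}K^{1-1/q}\|w\|_1^{1/q}$, and \eqref{smooth} follows.

Let $\lambda_1$ be the lowest Neumann eigenvalue of $-\Delta$ on functions of the form $g(|x|)\,x\cdot e$, and let $\varphi_e=g_1(|x|)\,x\cdot e$ be its eigenfunction, with $g_1>0$ on $I_B$. If $w$ is odd under $\sigma_e$, then $|w(x)|\le C\|w\|_{C^1}|x\cdot e|$.

For a solution $u$ of \eqref{sys} we always write $U:=(u_1,-u_2)$. Then
\begin{equation}\label{coop}
(U_i)_t-\mu_i\Delta U_i=F_i(t,|x|,U),
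\end{equation}
where $F$ is defined on $[0,\infty)\times(-\infty,0]$ and is cooperative, that is, $F_i$ is nondecreasing in $U_j$ for $j\ne i$. Under (h4),
\begin{equation}\label{DF}
DF(U)=\begin{pmatrix}\partial_vf_1(u_1)-\alpha_1u_2&\alpha_1u_1\\ \alpha_2u_2&\partial_vf_2(u_2)-\alpha_2u_1\end{pmatrix}.
\end{equation}
The difference of two bounded solutions of \eqref{coop} solves a cooperative system \eqref{lin}. This applies to $U^e:=U-U\circ\sigma_e$, with a matrix which is even under $\sigma_e$. Condition (h0) says that both components of $U^e(0)$ are nonnegative and nontrivial in $B(e)$.

To study solutions bounded by a number $L$, we may \emph{truncate} $F$. This means replacing it by $F(t,r,\pi U)+\pi U-U$, where $\pi$ is the nearest point projection of $\R^2$ onto $[0,L]\times[-L,0]$. The truncated nonlinearity is cooperative and globally Lipschitz, and its solutions are uniformly bounded for bounded sets of data.

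\section{Estimates for linear systems}\label{sec:linear}

In this section, constants depend only on $B$, $n$, $M$ and the bounds in (h2), unless stated otherwise. The first lemma treats two settings at once. In the first, $(D,\varrho)=(B,1)$. In the second, $(D,\varrho)=(B(e),x\cdot e)$, the matrix $c$ is even under $\sigma_e$, and $w$ is odd.

\begin{lemma}\label{lem:two}
Let $c$ be cooperative, let $w$ solve \eqref{lin} for $t\ge\tau$ with $w(\tau)\ge0$ in $D$, and put $m_i:=\int_Dw_i(\tau)\varrho$. For $\eps\in(0,1]$ there is $C=C(\eps)$ such that
\[
C^{-1}m_i\,\varrho\le w_i\le C\varrho\max_jm_j\qquad\text{in }D\times[\tau+\eps,\tau+3].
\]
\end{lemma}

\begin{proof}
Let $m=\max_jm_j$, and let $\varphi=1$ or $\varphi=\varphi_e$, so that $\varphi\asymp\varrho$ in $D$. Differentiating $\int_Dw_i\varphi/\mu_i$ and using Gronwall's lemma, we obtain
\begin{equation}\label{mass}
m_i/C\le\int_Dw_i(t)\varrho\le Cm\qquad\text{for }\tau\le t\le\tau+4 .
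\end{equation}
In the second setting, let $\zeta$ be the odd solution of the Neumann problem $-\Delta\zeta=\operatorname{sign}(x\cdot e)$. Then $|\zeta|\le C\varrho$ in $D$, and so $\frac d{dt}\int_Dw_i\zeta/\mu_i=-\int_Dw_i+O(m)$. Hence $\|w\|_{L^1(B\times(\tau,\tau+4))}\le Cm$ in both settings, and \eqref{smooth} gives the upper bound.

Next, $w_i\ge e^{-M(t-\tau)}v$ in $D$, where $v_t=\mu_i\Delta v$ and $v(\tau)=w_i(\tau)$. So it suffices to prove the lower bound for $v$, and we may take $m_i=1$, $\tau=0$ and $e$ fixed. Suppose the bound fails along a sequence of such functions and coefficients. By the upper bound and the $L^q$ estimates, a subsequence converges in $C^1(\overline B)$, locally uniformly for $t\in(0,4)$. The limit $v$ solves $v_t=\mu\Delta v$ with a Lipschitz coefficient, so it is classical. It is nonnegative in $D$, it is nontrivial at every time by \eqref{mass}, and $\inf_Dv(t)/\varrho=0$ for some $t\in[\eps,3]$. If $D=B$, this contradicts the strong maximum principle and Hopf's lemma. If $D=B(e)$, it contradicts \cite[Lemma 3.1]{SW}, by which such a solution is bounded below by a positive multiple of $x\cdot e$ at each time.
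\end{proof}

The following separation estimate holds whether or not the system is irreducible.

\begin{lemma}\label{lem:sep}
Let $c$ be cooperative, and let $P,Z$ solve \eqref{lin} for $t\ge0$. Suppose that $|Z_i(0)|\le P_i(0)$ and $\int_BZ_i(t)=0$ for all $i$ and $t$. Then $|Z_i(t)|\le Ce^{-\gamma t}P_i(t)$ with constants $C,\gamma>0$.
\end{lemma}

\begin{proof}
Put $W=P-Z\ge0$. It suffices to show that $W(1)\ge\kappa P(1)$ with a constant $\kappa\in(0,1)$. The same then holds with $-Z$ in place of $Z$, so $|Z_i(1)|\le(1-\kappa)P_i(1)$, and we can iterate.

We show by induction on $k\le n$ that there are a constant $\kappa_k>0$ and a set $I$ of $k$ indices such that $W_i\ge\kappa_kP_i$ in $B\times[k/n,1]$ for $i\in I$. For $k=0$ take $\kappa_0=1$. Assume the claim for some $k<n$, and let $J$ be the complement of $I$. For $t\ge k/n$ write $(P_j)_{j\in J}=P'+P''$. Here $P'$ solves the system with matrix $(c_{ij})_{i,j\in J}$ and initial value $(P_j(k/n))_{j\in J}$, while $P''$ solves the same system with initial value zero and sources $\sum_{i\in I}c_{ji}P_i$. Split $W$ in the same way. By comparison, $W''\ge\kappa_kP''\ge0$ up to time $1$.

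Choose $l\in J$ for which $m_l=\int_BP_l(k/n)=\int_BW_l(k/n)$ is largest. Lemma \ref{lem:two} gives $W_l'\ge m_l/C$ and $P_l'\le Cm_l$ for $t\in[(k+1)/n,1]$. Thus we can add $l$ to $I$, with $\kappa_{k+1}=\min\{\kappa_k,C^{-2}\}$.
\end{proof}

We also need to steer a solution close to a prescribed profile. The proof uses the classical Dirichlet quotient method for backward uniqueness, see \cite{BT}.

\begin{lemma}\label{lem:control}
Let $\tau\ge2$ and $\eta\in(0,1)$. Let $g\in C^2(\overline B)^n$ satisfy $\partial_\nu g=0$ and $\|g\|_{C^2}\le1$. Then \eqref{lin} has a solution $z$ on $[0,\tau]$ with
\[
\|z(\tau)-g\|_{C^1}\le\eta,\qquad\|z(0)\|_\infty\le\exp(e^{C\tau}\eta^{-C}).
\]
\end{lemma}

\begin{proof}
Extend the system to $t\in[-1,0]$ by $c=0$ and $\mu_i(\cdot,t)=\mu_i(\cdot,0)$. The function $S_c(\cdot,t)g-g$ has initial value zero and solves the system with a bounded source. Therefore, for $\eps\le1$,
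\begin{equation}\label{short}
\|S_c(t+\eps,t)g-g\|_\infty\le C\eps,\qquad\|S_c(t+\eps,t)g-g\|_{C^1}\le C\eps^{1/q}.
\end{equation}
At time $t$ we equip $L^2(B)^n$ with the scalar product $(v,w)=\sum_i\int_Bv_iw_i/\mu_i(\cdot,t)$. Norms and adjoints refer to these products.

Let $\eps,d\in(0,\frac12)$ and $\vartheta>0$, and put $\tau'=\tau-\eps$ and $S=S_c(\tau',-1)$. Define $r=\vartheta(SS^*+\vartheta)^{-1}g$ and $y=S^*r/\vartheta$. Then $Sy=g-r$ and $\|r\|^2+\|S^*r\|^2/\vartheta=(g,r)$. Consequently
\begin{equation}\label{tikh}
\|r\|\le C,\qquad\|S^*r\|\le C\sqrt\vartheta,\qquad\|y\|\le C/\sqrt\vartheta .
\end{equation}
Let $\chi(t)=S_c(\tau',t)^*r$, and let a prime denote $-d/dt$. With $A=-\operatorname{diag}(\mu_i)\Delta$, the adjoint system has the form $\chi'=-A\chi+b$, where $|b|\le C|\chi|$. Put $H=\|\chi\|^2$ and $\Lambda=H^{-1}\int_B|\nabla\chi|^2$. As long as $H>0$, we have $H'=-2\Lambda H+O(H)$ and
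\[
H\Lambda'=-2\|A\chi-\Lambda\chi\|^2+2(A\chi-\Lambda\chi,b)+O(\Lambda H)\le C(1+\Lambda)H .
\]
Suppose that $\|\chi(\tau'-d)\|\ge d$. By the equation for $H$, we have $\Lambda\le Cd^{-2}$ at some time in $(\tau'-d,\tau')$. Hence $\Lambda\le e^{C\tau}d^{-2}$ at all earlier times, and $\|S^*r\|=\|\chi(-1)\|\ge\exp(-e^{C\tau}d^{-2})$. We choose $\vartheta=\exp(-e^{C_1\tau}d^{-2})$, with a constant $C_1$ so large that this contradicts \eqref{tikh}. Thus $\|\chi(\tau'-d)\|<d$, and
\[
\|r\|^2\le(g,r)=(g-S_c(\tau',\tau'-d)g,\,r)+(g,\chi(\tau'-d))\le Cd .
\]
Let $z(t)=S_c(t,-1)y$, so that $z(\tau)=S_c(\tau,\tau')(g-r)$. By \eqref{smooth}, \eqref{short} and \eqref{tikh},
\[
\|z(\tau)-g\|_{C^1}\le C\eps^{1/q}+C\eps^{-q}\sqrt d,\qquad\|z(0)\|_\infty\le C/\sqrt\vartheta .
\]
It remains to take $\eps=(\eta/2C)^q$ and $d=(\eta\eps^q/2C)^2$.
\end{proof}

\section{Ordered families of solutions}\label{sec:segments}

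Let $F$ be truncated, let $\psi\in C(\overline B)^2$ have positive components, and let $J$ be a compact interval. For $s\in J$, let $U^s$ solve \eqref{coop} with $U^s(0)=U_0+s\psi$. Then $U^s$ is nondecreasing in $s$. The next result says that every rotation is dominated by an exponentially small shift of $s$.

\begin{prop}\label{prop:shift}
There are $C,\gamma>0$ such that, with $\delta(t):=Ce^{-\gamma t}$,
\[
U^s(y,t)\le U^{s+\delta(t)}(x,t)\qquad\text{if }|x|=|y|,\ t\ge1\text{ and }s,\,s+\delta(t)\in J .
\]
\end{prop}

\begin{proof}
Mollification of $F$ in $U$ preserves cooperativity and the Lipschitz constant, and the corresponding solutions converge on bounded time intervals. The constants below do not depend on the mollification, so we may assume that $F$ is smooth in $U$.

Let $G$ be a skew-symmetric matrix of norm at most one. The functions $U^s(e^{\theta G}x,t)$ solve \eqref{coop} for all $\theta$. Hence $P=\partial_sU^s$ and $Z=Gx\cdot\nabla U^s$ solve \eqref{lin} with $c=DF(U^s)$ for $t\ge1$, and $\int_BZ_i(t)=0$. Moreover, $P_i(1)\ge1/C$ and $|Z_i(1)|\le C$, uniformly in $s\in J$. Lemma \ref{lem:sep} yields $|Z_i|\le C_1e^{-\gamma t}P_i$. Therefore
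\[
\theta\mapsto U^{s+C_1e^{-\gamma t}\theta}(e^{\theta G}y,t)
\]
is nondecreasing. Since $x=e^{\theta G}y$ for suitable $G$ and $\theta\in[0,\pi]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
It suffices to consider those $s$ for which $u^s$ is bounded by a given integer $L$. We truncate $F$ accordingly and take $J=[0,2]$. For large integers $k$ put $\delta_k=\delta(k)$ and $m_k(s)=\sum_i\int_BU^s_i(k)$. The functions $m_k$ are nondecreasing and uniformly bounded. For $s\in[0,1]$ and $t\in[k+1,k+2]$, Proposition \ref{prop:shift} and Lemma \ref{lem:two} give
\[
\cA(U^s(t))\le\|U^{s+\delta_k}(t)-U^s(t)\|_\infty\le C\big(m_k(s+\delta_k)-m_k(s)\big).
\]
So if $\cA(U^s(t))\not\to0$, then for some integer $l$ the point $s$ lies in
\[
E_{k,l}:=\{s\in[0,1]:m_k(s+\delta_k)-m_k(s)\ge1/l\}
\]
for infinitely many $k$. By monotonicity, a $\delta_k$-separated subset of $E_{k,l}$ has at most $Cl$ points. Hence $E_{k,l}$ is covered by $Cl$ intervals of length $2\delta_k$. The assumption on $h$ gives $\sum_kh(2\delta_k)<\infty$, and thus $\cH^h(\limsup_kE_{k,l})=0$.

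For the last assertion, take $h(r)=r^\eps$ and note that (FS) holds if all limit profiles are radial.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We now assume (h1)--(h4). Let $\cG_0$ be the set of all $u_0\in X$ whose solution satisfies (h0) at some time in its interval of existence. The main work lies in the following statement.

\begin{prop}\label{prop:dense}
Let $O\subset X$ be a nonempty open set of data whose components are bounded below by a positive constant, and whose solutions are uniformly bounded. Then $O\cap\cG_0\ne\emptyset$.
\end{prop}

We fix such a set $O$ and first select a reference solution. Below, $j$ denotes the index different from $i$.

\begin{lemma}\label{lem:base}
There are $u_0\in O$ and $\rho_0,C,\gamma>0$ such that the data $u_0+s(1,-1)$, $|s|\le\rho_0$, lie in $O$, and their solutions $u^s$ and $u:=u^0$ satisfy, for $t,t'\ge0$,
\begin{align}
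u_i(x,t)&\le Cu_i(y,t')&&\text{if }|t-t'|\le4,\label{harnack}\\
|\log u_i^{\rho}(x,t)-\log u_i^{-\rho}(x,t)|&\le C\rho(1+t)^3&&\text{if }0<\rho\le\rho_0,\label{tame}\\
|\log u_i(x,t)-\log u_i(y,t)|&\le Ce^{-\gamma t}&&\text{if }|x|=|y|.\label{radial}
\end{align}
\end{lemma}

\begin{proof}
Start with any compact segment in $O$ of direction $(1,-1)$. Each $u_i^s$ solves a scalar equation \eqref{lin} with a uniformly bounded coefficient. Hence $|\log u_i^s|\le C(1+t)$, and Lemma \ref{lem:two} with $n=1$ shows that \eqref{harnack} holds for all $u^s$, uniformly in $s$.

Let $P^s=\partial_sU^s>0$. For integers $k\ge0$ put
\[
\ell_k(s):=\int_B\big(\log u_1^s(k)-\log u_2^s(k)\big),\qquad\text{so that}\qquad\ell_k'(s)=\sum_i\int_B\frac{P_i^s(k)}{u_i^s(k)} .
\]
By \eqref{DF} and \eqref{harnack}, the functions $P_i^s/\|u_i^s(k)\|_\infty$ solve a cooperative system on $[k,k+4]$ whose coefficients are bounded independently of $k$ and $s$. Lemma \ref{lem:two} gives
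\begin{equation}\label{logder}
|\partial_s\log u_i^s|=P_i^s/u_i^s\le C\ell_k'(s)\qquad\text{in }B\times[k+1,k+2].
\end{equation}
For $t\le1$ the left-hand side is bounded.

Since $\int\ell_k'\,ds\le C(1+k)$, the Hardy--Littlewood maximal function of $\ell_k'$ exceeds $(1+k)^3$ only on a set of measure at most $C(1+k)^{-2}$. Also, each $\ell_k'$ is bounded. By the Borel--Cantelli lemma, there is an interior point of the segment at which these maximal functions are at most $C(1+k)^3$ for all $k$. We take this point as $u_0$. Integration of \eqref{logder} gives \eqref{tame}.

If $|x|=|y|$ and $t$ is large, then $U(x,t)$ and $U(y,t)$ lie between $U^{-\delta(t)}(x,t)$ and $U^{\delta(t)}(x,t)$ by Proposition \ref{prop:shift}. So \eqref{radial} follows from \eqref{tame}, with a smaller $\gamma$.
\end{proof}

From now on, constants may depend on this solution $u$, but not on time or on $e$. We decrease $\gamma$ when necessary. Put $\beta_i(t):=\|u_i(t)\|_\infty$, and for a matrix function $b$ let
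\[
[b](t):=\sum_{i=1}^2\Big(\|b_{ii}(t)\|_\infty+\frac{\|b_{ij}(t)\|_\infty}{\beta_i(t)}\Big).
\]
The function $P:=\partial_sU^s|_{s=0}$ solves \eqref{lin} with the matrix $DF(U)$, and $U^e$ solves \eqref{lin} with the matrix
\[
c^e:=\int_0^1DF\big(\theta U+(1-\theta)U\circ\sigma_e\big)\,d\theta .
\]
We compare both with the radial matrix $\bar c(x,t):=DF(t,|x|,U(|x|e_*,t))$, where $e_*\in\Sn$ is fixed. By (h3) and \eqref{harnack}, the $(i,j)$ entry of each of these three matrices is $\asymp\beta_i(t)$. By (h4) and \eqref{radial},
\begin{equation}\label{close}
[DF(U)-\bar c](t)+[c^e-\bar c](t)\le Ce^{-\gamma t}.
\end{equation}
We shall measure reflection differences against
\[
\Psi^e(t):=S_{\bar c}(t,0)(\varphi_e,\varphi_e).
\]
This function is odd under $\sigma_e$ and positive in $B(e)$. For different $e$, these functions differ only by a rotation.

\begin{lemma}\label{lem:weights}
Let $(w,D,\varrho)$ be $(P,B,1)$ or $(\Psi^e,B(e),x\cdot e)$. For integers $k\ge1$ there are numbers $w_{i,k}>0$, independent of $e$, such that
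\[
w_i\asymp w_{i,k}\,\varrho\qquad\text{and}\qquad\beta_iw_j\le Cw_i\qquad\text{in }D\times[k,k+1].
\]
\end{lemma}

\begin{proof}
Let $m_i=\int_Dw_i(k-1)\varrho$ and $w_{i,k}=m_i+\beta_i(k)m_j$. Since $u$ is bounded, $\beta_i(k)w_{j,k}\le Cw_{i,k}$. So the second claim follows from the first. Moreover, the functions $w_i/w_{i,k}$ solve a cooperative system with uniformly bounded coefficients on $[k-1,k+3]$, and Lemma \ref{lem:two} gives $w_i\le Cw_{i,k}\varrho$.

Applied to $w$ itself, the same lemma gives $w_i\ge m_i\varrho/C$ on $[k-\frac12,k+1]$ for $i=1,2$. On this interval the coupling term in the equation for $w_i$ is therefore at least $\beta_i(k)m_j\varphi/C$, where $\varphi=1$ or $\varphi=\varphi_e$. A small constant multiple of $(t-k+\frac12)\beta_i(k)m_j\varphi$ is then a subsolution of that scalar equation. Hence also $w_i\ge\beta_i(k)m_j\varrho/C$ on $[k,k+1]$.
\end{proof}

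We write $\Psi_{i,k}$ for the numbers belonging to $\Psi^e$. By the lemma, $|(bw)_i|\le C[b]w_i$ for $t\ge1$ and every matrix $b$. Let $c$ be cooperative and even under $\sigma_e$, let $\tau\ge1$, and put $I(t)=\int_\tau^t[c-\bar c]$. Then $e^{CI}\Psi^e$ is a supersolution and $e^{-CI}\Psi^e$ is a subsolution of \eqref{lin} in $B(e)$. Thus
\begin{equation}\label{perturb}
e^{-CI(t)}\Psi^e(t)\le S_c(t,\tau)\Psi^e(\tau)\le e^{CI(t)}\Psi^e(t)\qquad\text{in }B(e).
\end{equation}
In the same way, \eqref{close} gives $S_{\bar c}(t,1)P(1)\le CP(t)$. The components of $\Psi^e$ have mean zero, so Lemma \ref{lem:sep} for the matrix $\bar c$ yields $|\Psi_i^e|\le Ce^{-\gamma t}P_i$. Together with Lemma \ref{lem:weights} and comparison with $e^{\pm Ct}\varphi_e$, this shows that
\begin{equation}\label{size}
e^{-Ck}\le\Psi_{i,k}\le e^{Ck},\qquad\Psi_{i,k}\le Ce^{-\gamma k}\min_{\overline B}P_i(k).
\end{equation}

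Let $\overline m_k(e)$ and $\underline m_k(e)$ be the supremum and the infimum of $U_i^e(x,k)/\Psi_i^e(x,k)$ over $x\in B(e)$ and $i=1,2$. By \eqref{close} and \eqref{perturb} with $\tau=1$, these numbers are bounded uniformly in $k\ge1$ and $e$. Put
\[
o_k(e):=\overline m_k(e)-\underline m_k(e).
\]
If $u_0\notin\cG_0$, then $\underline m_k(e)\le0\le\overline m_k(e)$, since otherwise $u(k)$ would satisfy (h0) with $e$ or with $-e$. In this case \eqref{perturb} gives
\begin{equation}\label{Ue}
|U_i^e(t)|\le Co_k(e)\Psi_i^e(t)\qquad\text{in }B(e)\text{ for }t\ge k .
\end{equation}

\begin{lemma}\label{lem:direction}
There are $\theta,C>0$ and arbitrarily large integers $T$, each with a direction $e=e(T)\in\Sn$, such that
\[
o_T(e)\le Ce^{-2\theta T}\qquad\text{and}\qquad\sum_{k=1}^Tk^3o_k(e)\le C(\log T)^8 .
\]
\end{lemma}

\begin{proof}
Define vectors in $\R^N$ by
\[
\xi_{i,k}:=\frac{\int_BU_i(x,k)\,x\,dx}{\int_{B(e)}\Psi_i^e(x,k)\,x\cdot e\,dx},\qquad d_k:=\xi_{1,k}-\xi_{2,k}.
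\]
They do not depend on $e$. Since $\int_{B(e)}U_i^e\,x\cdot e=\int_BU_i\,x\cdot e$, the number $\xi_{i,k}\cdot e$ is a weighted average of $U_i^e(k)/\Psi_i^e(k)$. In particular, $|d_k\cdot e|\le o_k(e)$.

We apply Lemma \ref{lem:two} to $w(t)=\overline m_kS_{c^e}(t,k)\Psi^e(k)-U^e(t)$, which is nonnegative in $B(e)$. Together with Lemma \ref{lem:weights}, it gives
\[
w_i(k+1)\ge\kappa\,(\overline m_k-\xi_{i,k}\cdot e)\,\Psi_i^e(k+1)
\]
with a constant $\kappa>0$, which we take so small that $1-\kappa>e^{-\gamma}$. By \eqref{close} and \eqref{perturb}, it follows that
\[
\frac{U_i^e(k+1)}{\Psi_i^e(k+1)}\le(1-\kappa)\overline m_k+\kappa\,\xi_{i,k}\cdot e+Ce^{-\gamma k}.
\]
Likewise, this quotient is at least $(1-\kappa)\underline m_k+\kappa\,\xi_{i,k}\cdot e-Ce^{-\gamma k}$. Therefore $o_{k+1}\le(1-\kappa)o_k+\kappa|d_k\cdot e|+Ce^{-\gamma k}$, and by convexity
\begin{equation}\label{rec}
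o_{k+1}(e)^2\le(1-\kappa)o_k(e)^2+\kappa(d_k\cdot e)^2+C_0e^{-\gamma k}.
\end{equation}

Fix a two-dimensional subspace $\Pi\subset\R^N$ and put $C_1=C_0/(1-\kappa-e^{-\gamma})$. We define positive definite quadratic forms on $\Pi$ by
\[
Q_1(v)=C_2|v|^2,\qquad Q_{k+1}(v)=(1-\kappa)Q_k(v)+\kappa(d_k\cdot v)^2 .
\]
If $C_2$ is large, then \eqref{rec} and induction give $o_k(e)^2+C_1e^{-\gamma k}\le Q_k(e)$ for all unit vectors $e\in\Pi$. Hence $(d_k\cdot v)^2\le Q_k(v)$, that is, $Q_{k+1}\le Q_k$. On a line in $\Pi$ orthogonal to $d_k$ we have $Q_{k+1}=(1-\kappa)Q_k$. Diagonalizing the two forms simultaneously, we find
\[
\det Q_{k+1}\le(1-\kappa)\det Q_k .
\]
Let $a_k\ge b_k$ be the maximum and the minimum of $\sqrt{Q_k}$ on the unit circle of $\Pi$, and let $e_k$ be a minimum point. Then $a_k$ is nonincreasing, and $a_kb_k\le Ce^{-4\theta k}$ for some $\theta>0$.

\emph{Case 1: $a_l\le e^{-\theta l}$ for infinitely many $l$.} For such $l$ take $T=\lceil\exp\sqrt l\,\rceil$ and the direction $e_T$. Then $o_T(e_T)\le b_T\le Ce^{-2\theta T}$, and
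\[
\sum_{k\le T}k^3o_k(e_T)\le a_1l^4+T^4e^{-\theta l}\le C(\log T)^8 .
\]

\emph{Case 2: $a_k>e^{-\theta k}$ for all large $k$.} Then $b_k\le Ce^{-3\theta k}$, and
\[
a_{k+1}|\sin\angle(e_k,e_{k+1})|\le\sqrt{Q_{k+1}(e_k)}\le b_k .
\]
After a choice of signs, $e_k$ therefore converges to some $e_\infty$, with $|e_k-e_\infty|\le Ce^{-2\theta k}$. Thus $o_k(e_\infty)\le b_k+a_1|e_k-e_\infty|\le Ce^{-2\theta k}$ for all $k$, and the direction $e_\infty$ works for every large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
We may assume that $u_0\notin\cG_0$, so that \eqref{Ue} holds. Let $T$ and $e$ be as in Lemma \ref{lem:direction}, with $T$ large, and put
\[
\tau:=\lceil\sqrt{\log T}\,\rceil,\qquad\delta:=e^{-\theta T}.
\]
Constants below are independent of $T$. Note that $\delta\exp(e^{C\tau})\to0$ as $T\to\infty$, for every fixed $C$.

\emph{Step 1: the perturbation up to time $\tau$.} We apply Lemma \ref{lem:control} to the matrix $DF(U)$ and a multiple of $(\Psi_{1,\tau}\varphi_e,\Psi_{2,\tau}\varphi_e)$. In view of \eqref{size}, we obtain a solution $z$ of the linearized system with
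\[
\|z_i(\tau)-\Psi_{i,\tau}\varphi_e\|_{C^1}\le e^{-\tau}\Psi_{i,\tau},\qquad\|z(0)\|_\infty\le\exp(e^{C\tau}).
\]
Let $\tilde u$ be the solution of \eqref{sys} with $\tilde U(0)=U(0)+\delta z(0)$. For large $T$ its initial datum lies in $O$. We shall show that $\tilde u(T)$ satisfies (h0).

Put $Y=\tilde U-U$. By (h4), Gronwall's lemma and the $L^q$ estimates,
\[
\|Y(\tau)-\delta z(\tau)\|_{C^1}\le e^{C\tau}\delta^2\|z(0)\|_\infty^2 .
\]
Hence $\|Y_i(\tau)-\delta\Psi_{i,\tau}\varphi_e\|_{C^1}\le2\delta e^{-\tau}\Psi_{i,\tau}$ for large $T$. By Lemma \ref{lem:weights} and \eqref{size}, this implies
\begin{equation}\label{start}
Y^e(\tau)\ge C^{-1}\delta\,\Psi^e(\tau)\ \text{ in }B(e),\qquad|Y_i(\tau)|\le\tfrac12\rho P_i(\tau)\ \text{ in }B,
\end{equation}
where $\rho:=C_3\delta e^{-\gamma\tau}$ with a suitable constant $C_3$.

\emph{Step 2: the solutions stay close up to time $T$.} We have
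\[
\|U^{\pm\rho}(\tau)-U(\tau)\mp\rho P(\tau)\|_\infty\le e^{C\tau}\rho^2\qquad\text{and}\qquad P_i(\tau)\ge e^{-C\tau}.
\]
So \eqref{start} gives $U^{-\rho}\le\tilde U\le U^{\rho}$ at time $\tau$, and hence at all later times. By \eqref{tame}, $|\log\tilde u_i-\log u_i|\le C\rho t^3$ for $t\ge\tau$. Let $\tilde c^e$ be defined like $c^e$, with $\tilde U$ in place of $U$. Since $\rho T^4\to0$, we conclude from \eqref{DF} and (h4) that
\[
[\tilde c^e-c^e](t)\le C\rho t^3\quad\text{for }\tau\le t\le T,\qquad\int_\tau^T[\tilde c^e-\bar c]\le C .
\]

\emph{Step 3: the reflection inequality.} The function $Y^e=\tilde U^e-U^e$ solves the linear system with matrix $\tilde c^e$ and source $(\tilde c^e-c^e)U^e$. By \eqref{Ue} and Lemma \ref{lem:weights}, the $i$-th component of the source is bounded in modulus by $C\rho k^3o_k(e)\Psi_i^e$ in $B(e)\times[k,k+1]$, for $\tau\le k<T$. Duhamel's formula, \eqref{perturb} and \eqref{start} give
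\[
Y^e(T)\ge\Big(C^{-1}\delta-C\rho\sum_{k\le T}k^3o_k(e)\Big)\Psi^e(T)\qquad\text{in }B(e).
\]
Moreover, $U^e(T)\ge-C\delta^2\Psi^e(T)$ by \eqref{Ue} and Lemma \ref{lem:direction}. Altogether,
\[
\tilde U^e(T)\ge\delta\Big(C^{-1}-Ce^{-\gamma\sqrt{\log T}}(\log T)^8-C\delta\Big)\Psi^e(T)>0\qquad\text{in }B(e)
\]
if $T$ is large enough. Thus $\tilde u(0)\in O\cap\cG_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:LV}]
If $u$ satisfies (h0) at some time, then by Lemma \ref{lem:two} both components of $U^e$ are bounded below in $B(e)$ by a positive multiple of $x\cdot e$ at each later time. This property is stable under perturbations of $U$ in $C^1(\overline B)$. Hence $\cG_0$ is open, by continuous dependence and \eqref{smooth}.

Let $X_b$ be the set of data with bounded solutions, and put
\[
\cG:=\cG_0\cup(X\setminus\overline{X_b}).
\]
This set is open and contains all data satisfying (h0). To prove that it is dense, let $O'$ be a nonempty open subset of $X$ contained in $\overline{X_b}$. Choose $v\in O'$ with positive components. For small $\eps>0$ there are $v^\pm\in X_b$ within distance $\eps$ of $v\pm3\eps(1,-1)$. In the order of the variable $U$, every datum in the ball $O\subset O'$ of radius $\eps$ around $v$ lies between $v^-$ and $v^+$. By comparison, the solutions starting in $O$ are uniformly bounded. So $O$ meets $\cG_0$ by Proposition \ref{prop:dense}.

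A bounded classical solution starting in $\cG$ starts in $\cG_0$, so it satisfies (h0) from some time on. Since (h1)--(h3) are invariant under forward time shifts, \cite[Theorem 1.3]{SW} yields (FS). This proves Theorem \ref{thm:main}. Theorem \ref{thm:LV} follows, because \eqref{coef} implies (h1)--(h4).
\end{proof}

\section{Cooperative systems and further remarks}\label{sec:other}

\begin{remark}
(i) Theorems \ref{thm:main} and \ref{thm:measure} remain true if the coupling term in \eqref{sys} is $+\alpha_iu_1u_2$. In this case both inequalities in (h0) read $u_{0,i}\ge u_{0,i}\circ\sigma_e$, both components in (FS) are symmetric with respect to the same $p$, and ordered segments have direction $(\psi_1,\psi_2)$. In the proofs one takes $U=u$, the direction $(1,1)$, and $\ell_k=\int_B(\log u_1^s(k)+\log u_2^s(k))$. The off-diagonal entries of \eqref{DF} are unchanged. The last step uses \cite[Theorem 1.4]{SW}, which is the implication from (h0) to (FS) in this setting.

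(ii) Section \ref{sec:segments} uses neither the number of equations nor the form of the coupling. So Theorem \ref{thm:measure} holds for all cooperative systems \eqref{coop} of $n$ equations for which $F$ is bounded and Lipschitz on bounded sets of $U$, uniformly in $(t,r)$. No irreducibility is needed.

(iii) Hypothesis (h4) enters only in Section \ref{sec:main}. We do not know whether the data violating (FS) are nowhere dense under (h1)--(h3) alone.
\end{remark}

\section{Appendix}

Here we construct the two examples of Theorem \ref{thm:sharp}. In both, $\mu_1=\mu_2=1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\lambda_*$ be the least positive Neumann eigenvalue with a radial eigenfunction $\psi$. Then $\partial_1\psi$ is a Dirichlet eigenfunction of the form $g(|x|)x_1$, with Rayleigh quotient $\lambda_*$. The minimizers of the quotient in this class do not vanish identically on $\partial B$, so $\lambda_1<\lambda_*$. Fix $\alpha$ with $\lambda_1<\alpha-1<\lambda_*$, and let $b_i\equiv1$.

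We call $a_i=\frac32$, $\alpha_i=\frac12$ the \emph{resting values}. For these, every positive solution converges to $(1,1)$, by comparison with the kinetic system.

\emph{Amplification.} Suppose that $u(t_0)$ satisfies (h0) and is close to $(1,1)$. For $t\ge t_0$ we take $\alpha_i=\alpha$ and solve \eqref{LV} with the feedback
\[
a_i(t)=\int_B(u_i^2+\alpha u_1u_2)\Big/\int_Bu_i .
\]
This semilinear problem is solvable as long as $z:=u-(1,1)$ satisfies $\|z\|_\infty\le\eta$, where $\eta>0$ is a small constant. During this time $a_i=1+\alpha+O(\eta)$, we have $U^e\ge0$ in $B(e)$, and
\[
\frac d{dt}\int_{B(e)}(U_1^e+U_2^e)\varphi_e\ge(\alpha-1-\lambda_1-C\eta)\int_{B(e)}(U_1^e+U_2^e)\varphi_e .
\]
For small $\eta$ there is therefore a first time $t_1$ with $\|z(t_1)\|_\infty=\eta$.

The feedback keeps the mean value $\langle z\rangle$ constant, and
\[
z_t=\Delta z-\begin{pmatrix}1&\alpha\\ \alpha&1\end{pmatrix}(z-\langle z\rangle)+R,\qquad\langle R\rangle=0,\quad|R|\le C\eta^2 .
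\]
Since $\alpha-1<\lambda_*$, the linear part is exponentially stable on continuous radial functions of mean zero. So the spherical average $\bar z$ of $z$ satisfies $\|\bar z(t_1)\|_\infty\le C(\|z(t_0)\|_\infty+\eta^2)$. We fix $\eta$ with $C\eta\le\frac14$. If $z(t_0)$ is small enough, it follows that $\cA(u(t_1))\ge\eta/2$.

\emph{Construction.} Let $(O_l)$ be a sequence of nonempty open sets of positive data such that every nonempty open subset of $X$ contains $O_l$ for infinitely many $l$. Suppose that smooth coefficients have been defined on $[0,T_l]$ and take the resting values near $T_l$. Extend them provisionally by these values. By Theorem \ref{thm:main}, some solution $u$ starting in $O_l$ satisfies (h0) for all large times, and it converges to $(1,1)$. We apply the amplification from a large time $t_0>T_l+1$ and return to the resting values at $t_1$.

We now regard the resulting coefficients as given functions of $t$. We smooth them on $[t_0-1,t_1+1]$, keeping their bounds, by a change so small in $L^1$ that still $\cA(u(t_1))>\eta/4$. Then we put $T_{l+1}=t_1+2$ and continue.

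The final coefficients satisfy \eqref{coef}, and all solutions are bounded since $b_i=1$. For each $k$, the set of data with $\cA(u(t))>\eta/4$ for some $t>k$ is open and dense. Since orbits are precompact, every datum in the intersection of these sets has a nonradial limit profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\lambda$ be the lowest Neumann eigenvalue belonging to spherical harmonics of degree two, and let $V$ be the corresponding space of eigenfunctions. It contains a function $\phi=g(|x|)x_1x_2$ with $g>0$ and $\|\phi\|_\infty=1$. Testing with $x_1x_2$ gives $\lambda\le2N+8$. The first positive radial eigenvalue is $j_{N/2,1}^2$, and Rayleigh's bound for Bessel zeros \cite[\S15.51]{Wa} gives
\[
j_{N/2,1}^2>(2N+4)\sqrt{N/2+2}>2N+8 .
\]
Hence, on even functions orthogonal to $V$ and to the constants, the spectrum is bounded below by some $\lambda'>\lambda$.

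We take $\alpha_i=1$, $f_2(v)=-\Gamma v$, $f_1=f(t,v)$, and
\[
u^s(0)=(2+s+\phi,\ 2-s),\qquad s\in[0,1].
\]
The function $f$ will be locally Lipschitz in $(t,v)$, so that solutions are classical. It will satisfy $f(t,0)=0$ and $|\partial_vf|\le\lambda+1$. All constants below are independent of $\Gamma>0$.

Put $M=\lambda+3$, and let $\langle\cdot\rangle$ denote the mean over $B$. For any such $f$ the solutions are even, $u_2^s\le2e^{-\Gamma t}$, and for $s'>s$
\begin{equation}\label{apriori}
\langle u_1^s\rangle\ge e^{-Mt},\qquad\langle u_1^{s'}-u_1^s\rangle\ge(s'-s)e^{-Mt},\qquad\langle u_1^s\phi\rangle\ge\langle\phi^2\rangle e^{-(\lambda+M)t}.
\end{equation}
The first two bounds follow by comparison. For the third, take $e=(1,0,\dots,0)$. Then $U^e$ is odd in $x_1$ and in $x_2$, so it stays nonnegative in $B\cap\{x_1,x_2>0\}$. There $(U_1^e)_t-\Delta U_1^e\ge-MU_1^e$, and we test with $\phi$.

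\emph{One stage.} Let $T$ be large. Suppose that $f$ is defined up to time $T$ and that $u_1^s(T)\le L\le5$ for all $s$. Let $s_1<\dots<s_K$ be points of $[0,1]$ with $K\le T$ and mutual distances at least $T^{-2}$. We extend $f$ to $[T,QT]$, where $Q$ is a constant, so that these $K$ solutions become nonradial one after the other.

Put $m_k=\langle u_1^{s_k}(T)\rangle$. Let $v_k$ solve the heat equation with $v_k(T)=u_1^{s_k}(T)-m_k$, and let $p_k$ be the orthogonal projection of $v_k(T)$ onto $V$. By \eqref{apriori}, $e^{-CT}\le\|p_k\|_\infty\le C$. Let $T'=C_1T$ with a large constant $C_1$. Since $\lambda'>\lambda$,
\begin{equation}\label{mode}
\|e^{\lambda(t-T)}v_k(t)-p_k\|_\infty\le\tfrac14\|p_k\|_\infty\qquad\text{for }t\ge T'.
\end{equation}
Put $\eps_k=2e^{-\lambda(T'-T)}\|p_k\|_\infty$. By \eqref{apriori}, for large $C_1$ the intervals $[m_k-2\eps_k,m_k+2\eps_k]$ are disjoint and contained in $(0,L+1/T)$. Also $0<\log(1/\eps_k)\le C_2T$.

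Fix an integer $Q\ge C_1+2C_2+4$, and let $t_k=T'+(C_2+1)T+k$. Let $\vartheta_k$ be the mollification of $(\log(1/\eps_k)-|t-t_k|)^+$ with a kernel supported in $[-1,1]$, and put $A_k=\eps_ke^{\vartheta_k}$. Then $A_k=\eps_k$ outside $[T'+1,QT-2]$, and
\[
|A_k'|\le A_k,\qquad A_k(t_k)\ge e^{-1},\qquad0\le A_k-\eps_k\le e^{1-|t-t_k|}.
\]
Define
\[
y_k=m_k+2(A_k-\eps_k)+4\sum_{l<k}(A_l-\eps_l).
\]
The gaps between the intervals $[y_k-2A_k,y_k+2A_k]$ do not depend on $t$, and neither does the left endpoint of the first interval.

Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ on $[T'+1,QT-2]$ and to $0$ outside $[T',QT-1]$. Let $H(\xi)=\min\{(\xi+2)^+,4\}$. Let $S$ be the odd function with $S(\xi)=\min\{\xi,(2-\xi)^+\}$ for $\xi\ge0$. We set
\[
f(t,v)=\sum_{k=1}^K\Big(A_k'\,H\Big(\frac{v-y_k}{A_k}\Big)+\lambda\chi A_k\,S\Big(\frac{v-y_k}{A_k}\Big)\Big)\qquad\text{for }T\le t\le QT .
\]
This function has the required properties, and it vanishes for $t\le T'$ and for $t\ge QT-1$. The function $L+1/T+4\sum_k(A_k-\eps_k)$ solves $y'=f(t,y)$. By comparison, $u_1^s\le C$ on $[T,QT]$ and $u_1^s(QT)\le L+1/T$ for all $s$.

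Next consider
\[
w_k=y_k+\frac{A_k}{\eps_k}\exp\Big(\lambda\int_T^t\chi\Big)v_k .
\]
By \eqref{mode}, $|w_k-y_k|\le A_k$ for $t\ge T'$. In the range $|v-y_k|\le A_k$ we have $f=y_k'+(A_k'/A_k+\lambda\chi)(v-y_k)$. So $w_k$ solves $w_t-\Delta w=f(t,w)$ on $[T,QT]$, with $w_k(T)=u_1^{s_k}(T)$. Since $p_k$ has zero spherical averages, \eqref{mode} also gives $\cA(w_k(t_k))\ge c_0:=\frac14e^{-\lambda-1}$.

On $[T,QT]$, comparison yields
\[
|u_1^{s_k}-w_k|\le Ce^{(MQ-\Gamma)T},\qquad|u^s-u^{s_k}|\le e^{CQT}|s-s_k|.
\]
We fix $\Gamma=MQ+1$. For large $T$ and a suitable constant $C_3$ we obtain
\begin{equation}\label{bump}
\cA(u_1^s(t_k))\ge c_0/2\qquad\text{if }s\in[0,1]\text{ and }|s-s_k|\le e^{-C_3T}.
\end{equation}

\emph{Choice of the points.} Let $T_l=Q^l$ and $r_l=e^{-C_3T_l}$ for $l\ge l_0$, with $l_0$ large. We start with $f=0$ on $[0,T_{l_0}]$ and $L=4$. Since $\sum_l1/T_l\le1$, the bound $L\le5$ will persist. From $\int_{r_{l+1}}^{r_l}h(r)\frac{dr}r\le CT_lh(r_l)$ we get $\sum_lT_lh(r_l)=\infty$.

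If $h(r_l)<T_l^{-2}$, we put $f=0$ on $[T_l,T_{l+1}]$. For the other $l$, let $d_l=\min\{h(r_l),1/T_l\}$. The sum of $T_ld_l$ over these $l$ still diverges. At such a stage we use $T_l$ consecutive points of $\R/\mathbb Z$ with spacing $d_l$, beginning where the previous stage ended. These points wind around the circle infinitely often. So every point of the circle lies within $h(r_l)$ of a point of stage $l$ for infinitely many $l$.

The mass transference principle \cite[Theorem 2]{BV} states the following for a gauge $h$. If intervals have radii $r\to0$, and the concentric intervals of radii $h(r)$ have a limsup set of full Lebesgue measure, then the limsup set $E$ of the original intervals satisfies $\cH^h(E\cap I)=\cH^h(I)$ for every interval $I$. We apply it to the intervals of radius $r_l$ around the points of stage $l$, together with their translates by integers of modulus at most $l$. The assumption on $h$ forces $h(r)/r\to\infty$ as $r\to0$, so $\cH^h(E\cap(0,1))=\infty$.

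For $s\in E\cap(0,1)$, \eqref{bump} shows that $\omega(u^s)$ contains an element whose first component $z_1$ is even and nonradial. If $z_1$ were foliated Schwarz symmetric with respect to some $p$, its maximum $z_1(rp)$ and its minimum $z_1(-rp)$ on each sphere would coincide, and $z_1$ would be radial. Hence (FS) fails.
\end{proof}

\end{document}
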